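# A short proof of Jech's theorem on large ordinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $j:V_\lambda\to V_\lambda$ be a nontrivial elementary embedding. Assuming his Threshold Hypothesis on cyclic left distributive algebras, Jech described the ordinals $\min\{\xi:a\xi\ge\gamma\}$, where $a$ is an iterate of $j$ and $\gamma$ is the critical point of an iterate. We give a short proof of his theorem, working in one finite algebra at a time. We then show that the hypothesis fails in some algebra, and that the conjecture of Laver which it implies is false.

## 1. Introduction

Fix a limit ordinal $\lambda$ and a nontrivial elementary embedding $j:V_\lambda\to V_\lambda$. For elementary embeddings $a,b$ of $V_\lambda$ into itself, put $ab=\bigcup_{\alpha<\lambda}a(b\restriction V_\alpha)$. This is again an elementary embedding, and (Laver [6])
$$(a\circ b)c=a(bc),\qquad a(b\circ c)=ab\circ ac,\qquad a\circ b=ab\circ a .$$
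Let $\mathcal A$ be the set generated from $j$ by application. Let $\mathcal P$ consist of the finite compositions of members of $\mathcal A$, the identity included; it is closed under application. Put $j_0=\mathrm{id}$ and $j_{x+1}=j_xj$.

Let $\Gamma$ be the set of critical points of members of $\mathcal A$. These are inaccessible cardinals, and every $a\in\mathcal P$ maps $\Gamma$ into $\Gamma$ because $\operatorname{crit}(ab)=a(\operatorname{crit}b)$. By the theorem of Laver and Steel [7], $\Gamma$ has order type $\omega$. We list it as $\gamma_0<\gamma_1<\cdots$.

**1.1. Definition.** For $\alpha<\lambda$ put
$$a''\alpha=\sup\{a\xi:\xi<\alpha\},\qquad a^-\alpha=\min\{\xi:a\xi\ge\alpha\}.$$
Closing $\Gamma$ under the maps $a''$ $(a\in\mathcal A)$ gives the set $\Sigma$. Closing it under the maps $a^-$ gives the set $\Omega$.

For $a,b\in\mathcal P$, elementarity yields
$$a(b\alpha)=(ab)(a\alpha),\qquad a(b''\alpha)=(ab)''(a\alpha),\qquad a(b^-\alpha)=(ab)^-(a\alpha).\tag{1.1}$$
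Since embeddings are increasing, we also have, for limit $\eta$,
$$a^-\beta\le\alpha\iff\beta\le a\alpha,\qquad a^-\beta<\eta\iff\beta<a''\eta,\tag{1.2}$$
$$a''b''\eta=(a\circ b)''\eta,\qquad b^-a^-\beta=(a\circ b)^-\beta.\tag{1.3}$$
Hence $\Sigma$ consists of the ordinals $a''\gamma$, and $\Omega$ of the ordinals $a^-\gamma$, with $a\in\mathcal P$ and $\gamma\in\Gamma$. Note that $\operatorname{cf}(a''\gamma)=\gamma$ and that every $a\in\mathcal P$ maps $\Sigma$ into $\Sigma$.

**1.2. Lemma** (Dougherty; see [5]). $\Sigma\subseteq\Omega$.

*Proof.* Given $a''\gamma$, take $c\in\mathcal A$ with critical point $\gamma$. For $\xi<\gamma$ we have $c(a\xi)=(ca)\xi<(ca)\gamma$, whereas $c(a''\gamma)=(ca)''(c\gamma)\ge(ca)\gamma$. So $a''\gamma=c^-((ca)\gamma)$. ∎

Laver conjectured that $\Sigma=\Omega$. Jech [5, Theorems 3.9 and 4.5] proved the following from the Threshold Hypothesis TH (see 3.1), and noted that a weak form WTH (see 3.4) suffices.

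**1.3. Theorem** (Jech). *Assume TH, or only WTH. Then $\Sigma=\Omega$. For each $n>0$, the members of $\Omega$ strictly between $\gamma_n$ and $\gamma_{n+1}$ form a finite sequence*
$$j_{x_1}''\delta_1<\dots<j_{x_r}''\delta_r,\qquad 2^n-1=x_1>\dots>x_r,\quad \delta_i\in\Gamma,\quad\delta_1=\gamma_1 .$$
*For $i<r$, the $i$-th term is the image under $j_{x_{i+1}}$ of the largest member of $\Omega$ below $\delta_{i+1}$.*

We prove the equality in Section 3 and the description in Section 4. Two ideas in Section 3 are Jech's: the downward induction along thresholds, and the use of the least member of $\Sigma$ above a counterexample. The saving comes from the fact that $a^-\gamma_n$ depends on $a$ only modulo $2^n$. We can therefore choose a representative in the lower half of the algebra $A_{n+1}$ and stay in that algebra. To derive $\Sigma=\Omega$ from TH we then need no special ordinals, no finiteness of $\Sigma\cap\gamma_n$, no analysis of the upper half of $A_{n+1}$ and no computation in $A_{n+2}$. In Section 4 we read the coefficients $x_i$ off the ordinals instead of constructing them recursively.

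The argument gives more than the theorem: TH in $A_{n+1}$ alone handles all the ordinals $a^-\gamma_n$. This local form matters, because in Section 5 we show that TH does not hold in every algebra, and even that $\Sigma\ne\Omega$. As far as I know these two facts are new. They are not used in Sections 3 and 4.

## 2. The cyclic algebras and critical points

We use the following standard facts, for which see [7, Theorem 11], [4, §3] and [3, §2].

The set $A_n=\{0,\dots,2^n-1\}$ carries a unique left distributive operation $*$ with $x*1=x+1 \bmod 2^n$. The *row* $x*1,x*2,\dots$ of $x$ is periodic. Its period $p=p_n(x)$ is a power of $2$, and
$$x<x*1<\dots<x*(p-1),\qquad x*p=0.\tag{2.1}$$
In particular $p_n(x)<2^n$ if $x\ne0$. If $x<2^n-1$, the row contains an entry $\ge2^{n-1}$ (see [1, §5.2]). The *threshold* $t_n(x)$ is the least $t$ with $x*t\ge2^{n-1}$.

There are homomorphisms $a\mapsto[a]_n$ from $\mathcal P$, under application, onto $A_n$. They satisfy $[j_x]_n=x\bmod 2^n$ and $[a]_n=[a]_{n+1}\bmod 2^n$. Moreover,
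$$[a]_n=[b]_n\ \Longrightarrow\ \min(a\xi,\gamma_n)=\min(b\xi,\gamma_n)\ \text{ for all }\xi,\tag{2.2}$$
$$\operatorname{crit}a\ge\gamma_n\iff[a]_n=0,\qquad a\gamma_k\ge\gamma_n\iff p_n([a]_n)\le2^k,\tag{2.3}$$
where $\operatorname{crit}\mathrm{id}=\lambda$. Thus $\operatorname{crit}j_{2^k}=\gamma_k$.

The next lemma is essentially [5, Lemma 2.8]. It is needed only for WTH and in Section 4.

**2.1. Lemma.** *If $[a]_{n+1}\ge2^n$, then $a$ takes no value in $[\gamma_n,\gamma_{n+1})$.*

*Proof.* Let $[a]_{n+1}=2^n+x$ and $e=j_{2^n}$. In $A_{n+1}$, reduction modulo $2^n$ and (2.1) show that the row of $2^n$ is $2^n+1,2^n+2,\dots,0$. Since $(e\circ j_x)j=ej_{x+1}$, it follows that $[e\circ j_x]_{n+1}=2^n+x$. The range of $e$ misses $[\gamma_n,\gamma_{n+1})$ because $\operatorname{crit}e=\gamma_n$. Now apply (2.2). ∎

## 3. From the Threshold Hypothesis to $\Sigma=\Omega$

**3.1. The Threshold Hypothesis.** We say that *TH holds in $A_n$* if, for all $x<2^n-1$,
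$$p_n(x)=2^k\ \text{ and }\ t_n(x)=c+1\quad\text{imply}\quad p_{k+1}(c)=2p_k(c).$$
Jech's hypothesis TH says that this holds for every $n$.

If $c>0$, the conclusion provides a $\delta\in\Gamma$ with $\delta<\gamma_k$ and $j_c\delta=\gamma_k$. Indeed, $0<c<2^k$, so $p_k(c)=2^i$ with $i<k$, and $j_c\gamma_i=\gamma_k$ by (2.3).

**3.2. Lemma.** *Suppose that TH holds in $A_{n+1}$. Let $a\in\mathcal P$ and $\gamma\in\Gamma$ satisfy $[a]_{n+1}<2^n$ and $a\gamma>\gamma_n$. Then $a\alpha\ge\gamma_n$ for some $\alpha\in\Sigma$ below $\gamma$.*

*Proof.* We use downward induction on $x=[a]_{n+1}$. If $x=2^n-1$, then $a\gamma_0=\operatorname{crit}(aj)=\gamma_n$, and we take $\alpha=\gamma_0$.

Let $x<2^n-1$. We may assume that $\gamma=\gamma_k$ is the least member of $\Gamma$ with $a\gamma>\gamma_n$, so that $p_{n+1}(x)=2^k$. Let $c+1=t_{n+1}(x)$. As $x*1<2^n$, we have $c>0$ and $x<x*c<2^n$.

By TH, $j_c\delta=\gamma$ for some $\delta<\gamma$ in $\Gamma$. Put $\alpha=j_c''\delta$. Then $\alpha<\gamma$ because $\gamma$ is regular. The embedding $b=aj_c$ satisfies $[b]_{n+1}=x*c$ and $b(a\delta)=a\gamma>\gamma_n$. By induction, $b\xi\ge\gamma_n$ for some $\xi<a\delta$. Hence $a\alpha=b''(a\delta)\ge\gamma_n$. ∎

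**3.3. Theorem.** *If TH holds in $A_{n+1}$, then $u^-\gamma_n\in\Sigma$ for every $u\in\mathcal P$. Consequently TH implies $\Sigma=\Omega$.*

*Proof.* Let $b''\gamma$, with $b\in\mathcal P$ and $\gamma\in\Gamma$, be the least member of $\Sigma$ that is $\ge u^-\gamma_n$. Suppose that $u^-\gamma_n<b''\gamma$. Put $a=j_x$, where $x=[u\circ b]_n<2^n$. By (2.2), (1.3) and (1.2),
$$a^-\gamma_n=b^-u^-\gamma_n<\gamma .$$
So $a\gamma>\gamma_n$, and Lemma 3.2 gives $\alpha\in\Sigma$ with $b^-u^-\gamma_n\le\alpha<\gamma$. Then $u^-\gamma_n\le b\alpha<b''\gamma$. As $b\alpha\in\Sigma$, this contradicts the choice of $b''\gamma$.

The last assertion follows with Lemma 1.2. ∎

**3.4. The weak hypothesis.** WTH asserts the conclusion of 3.1, for every $n$, only for those $x<2^{n-1}$ with $j_x\gamma_k=\gamma_n$. The same proof shows that it implies $\Sigma=\Omega$.

First, WTH suffices for Lemma 3.2 when $a\gamma=\gamma_{n+1}$. This equation passes from $(a,\gamma)$ to $(b,a\delta)$. By Lemma 2.1 it forces $[a]_{n+2}=x$, so $j_x\gamma=\gamma_{n+1}$ by (2.2). Thus the instance of TH used is an instance of WTH.

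Second, in the proof of Theorem 3.3 we have $a\gamma=\gamma_{m+1}$ for some $m\ge n$, and $[a]_{m+1}=x<2^m$. Applying the lemma with $m$ in place of $n$ gives $a\alpha\ge\gamma_m\ge\gamma_n$, as required.

## 4. The ordinals between consecutive critical points

In this section we assume only that $\Sigma=\Omega$. For $\alpha\in\Sigma$, let $\alpha^+$ be the next member of $\Sigma$.

**4.1. Lemma** (Laver; see [5]). *If $a\in\mathcal P$ and $\alpha\in\Sigma$, then $(a\alpha)^+=a''\alpha^+$.*

*Proof.* Both $a\alpha$ and $a''\alpha^+$ lie in $\Sigma$, and the first is smaller. If some $\beta\in\Sigma$ lay strictly between them, then $\alpha<a^-\beta<\alpha^+$ by (1.2). This is impossible, as $a^-\beta\in\Omega=\Sigma$. ∎

Suppose that $\gamma\in\Gamma$ and that $\beta=a''\gamma$ lies strictly between $\gamma_n$ and $\gamma_{n+1}$. Put $x=[a]_{n+1}$. By (2.2) and Lemma 2.1,
$$\beta=j_x''\gamma,\qquad 0<x<2^n,\qquad\gamma_0<\gamma=\operatorname{cf}\beta\le\gamma_n.\tag{4.1}$$
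Here $x=0$ and $\gamma=\gamma_0$ are excluded because $\beta\notin\Gamma$.

So each such interval contains finitely many members of $\Sigma$, and none if $n=0$. Every $\gamma\in\Gamma$ above $\gamma_0$ therefore has an immediate predecessor $\gamma^*$ in $\Sigma$, and $\gamma_1^*=\gamma_0$. For $\gamma>\gamma_1$, Jech calls $\gamma^*$ the *special* ordinal below $\gamma$.

The next theorem completes the proof of Theorem 1.3.

**4.2. Theorem.** *Let $n>0$, and let $\beta_1<\dots<\beta_r$ be the members of $\Omega$ strictly between $\gamma_n$ and $\gamma_{n+1}$. Let $\delta_i=\operatorname{cf}\beta_i$, and let $x_i$ be the largest $x<2^n$ with $\beta_i=j_x''\delta_i$. Then $r\ge1$, $x_1=2^n-1$ and $\delta_1=\gamma_1$. For $i<r$,*
$$\beta_i=j_{x_{i+1}}\delta_{i+1}^*\qquad\text{and}\qquad x_i>x_{i+1}.$$

*Proof.* Since $j_{2^n-1}\gamma_0=\gamma_n$, Lemma 4.1 gives $\gamma_n^+=j_{2^n-1}''\gamma_1$. This ordinal has cofinality $\gamma_1<\gamma_{n+1}$, so it is $\beta_1$.

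Let $i<r$ and $a=j_{x_{i+1}}$. By Lemma 4.1, $(a\delta_{i+1}^*)^+=\beta_{i+1}$, so $a\delta_{i+1}^*=\beta_i$. Write $\delta_{i+1}^*=b''\varepsilon$ with $\varepsilon\in\Gamma$. Then $\beta_i=(ab)''(a\varepsilon)$. By (4.1), the number $y=[ab]_{n+1}$ satisfies $0<y\le x_i$. As $y$ is a nonzero entry in the row of $x_{i+1}$, (2.1) gives $x_{i+1}<y$. ∎

We also recover the criterion of [5, Theorem 4.4].

**4.3. Corollary.** *An ordinal $\beta\in\Omega$ with $\gamma_n<\beta<\gamma_{n+1}$ fails to be special exactly when $\beta=j_y''(j_x\varepsilon)$ for some $\varepsilon\in\Gamma$ and some $0<x<y<2^n$ with $y$ in the row of $x$ in $A_{n+1}$.*

*Proof.* We have just found such a representation of $\beta_i$ for $i<r$. Conversely, let $y=x*z$. By (2.2) and (1.1), $\beta=j_x\xi$ with $\xi=j_z''\varepsilon$. Since $p_{n+1}(x)\le2^n$, we have $j_x\gamma_n\ge\gamma_{n+1}$, and so $\xi<\gamma_n$. Thus $\beta^+=j_x''\xi^+$ has cofinality at most $\gamma_n$ and differs from $\gamma_{n+1}$. ∎

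## 5. The two conjectures

We now drop the assumption of Section 4. Jech [5, 5.1] reports a computer verification of TH in $A_n$ for $n\le30$. Granting it, Theorem 3.3 gives $u^-\gamma_n\in\Sigma$ for all $u\in\mathcal P$ and $n\le29$. We show that neither statement holds for all $n$.

We need one period of each of four rows of $A_4$:
$$1:\ 2,12,14,0;\qquad 3:\ 4,8,12,0;\qquad 10:\ 11,12,15,0;\qquad 11:\ 12,0 .$$
Put $g=j_3$, $b=j_{10}$ and $d=bj=j_{11}$. Since $j_x\gamma_k=\operatorname{crit}(j_xj_{2^k})$, these rows give
$$j\gamma_1=\gamma_2,\quad g\gamma_0=\gamma_2,\quad g\gamma_1=\gamma_3,\quad b\gamma_0=\gamma_0,\quad b\gamma_1=\gamma_2,\quad d\gamma_1>\gamma_3 .$$
The comparison of critical points through ordinals $a''\gamma$ in the next proof is a known technique (compare [2]).

**5.1. Theorem.** *Let $\gamma_m=d\gamma_3$. Then TH fails in $A_{m+1}$ at $x=10$.*

*Proof.* We have $b\gamma_2=b(j\gamma_1)=d\gamma_2<\gamma_m$. Next, $j\circ j=j_2\circ j=g\circ j_2$ and $\operatorname{crit}j_2=\gamma_1$, so $(j\circ j)''\gamma_1=g''\gamma_1\le\gamma_3$. Applying $b$, we get
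$$b\gamma_3\ge(d\circ d)''\gamma_2>d(d\gamma_1)>d\gamma_3=\gamma_m .$$
Hence $p_{m+1}(10)=8$.

From $d\gamma_3=\gamma_m$ we get $11*8=2^m$ in $A_{m+1}$ and $p_{m+1}(11)\ge16$. Therefore
$$10*2=10*(1*1)=11*11>2^m>10*1,$$
so $t_{m+1}(10)=2$. With $k=3$ and $c=1$, TH would give $p_4(1)=2p_3(1)$. But both periods equal $4$. ∎

**5.2. Theorem.** *Some member of $\Omega$ has cofinality strictly between $\gamma_2$ and $\gamma_3$. Hence $\Sigma\ne\Omega$, and WTH fails as well.*

*Proof.* Let $a=gj=j_4$ and $\nu=j''\gamma_1$, so that $\nu<\gamma_2=\operatorname{crit}a$. Since $\gamma_3<d\gamma_1<d''\gamma_2=b\nu$, the set
$$D=\{Y\subseteq\nu:\gamma_3\in bY\}$$
is an ultrafilter on $\nu$. Write $f<_Df'$ if $f(\zeta)<f'(\zeta)$ for $D$-almost all $\zeta$.

As $[d]_3=[g]_3$, we have $d^-\gamma_3=g^-\gamma_3=\gamma_1$. Thus $d^-\gamma_3$ is a regular cardinal above $b\gamma_0$, and $d(d^-\gamma_3)>\gamma_3$. Since $d=bj$, this says that for almost all $\zeta$, the ordinal $j^-\zeta$ is a regular cardinal above $\gamma_0$ and $j(j^-\zeta)>\zeta$.

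For $\zeta<\nu$ put $h(\zeta)=g(j^-\zeta)=a^-(g\zeta)$. Then $h:\nu\to\gamma_3$, because $j^-\zeta<\gamma_1$. Applying $g$ to the preceding statement, we see that for almost all $\zeta$,
$$h(\zeta)\text{ is regular},\qquad h(\zeta)>\gamma_2,\qquad a(h(\zeta))>g\zeta.\tag{5.1}$$

For $f:\nu\to\gamma_3$ let $F(f)=(bf)(\gamma_3)$. Then $F(f)<F(f')$ if and only if $f<_Df'$. Put
$$X=\{f:\nu\to\gamma_3\mid f<_Dh\},\qquad\mu=\sup F[X].$$
Each member of $X$ agrees almost everywhere with a function pointwise $\le h$. As $\gamma_3$ is inaccessible, $|F[X]|<\gamma_3$. By (5.1), any $\gamma_2$ members $f_i$ of $X$ have a strict $<_D$-upper bound in $X$: at almost every $\zeta$, take the supremum of those $f_i(\zeta)+1$ for which $f_i(\zeta)<h(\zeta)$. Hence $\gamma_2<\operatorname{cf}\mu<\gamma_3$.

It remains to show that $\mu\in\Omega$. The embedding $a$ fixes $\nu$, its elements and $D$. So $af=a\circ f$ for each $f:\nu\to\gamma_3$, and $aF$, like $F$, carries $<_D$ to $<$. We have $g\zeta\le a(h(\zeta))<a\gamma_3$ for all $\zeta<\nu$, and so $g\restriction\nu\in aX$ by (5.1). Let
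$$\theta=(aF)(g\restriction\nu)=((ab)g)(a\gamma_3).$$
Then $\theta\in\Gamma$ and $\theta\le a\mu$. On the other hand, if $f\in X$ then $af<_Dg\restriction\nu$ by the definition of $h$, and so $a(F(f))=(aF)(af)<\theta$. Therefore $\mu=a^-\theta\in\Omega$.

Every member of $\Sigma$ has its cofinality in $\Gamma$, so $\mu\notin\Sigma$. By 3.4, WTH fails. ∎
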